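# Homologous Reed–Muller Codes for Memoryless Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sen and Kim asked whether homologous codes, that is, nested coset codes sharing a generator matrix, can replace random codes throughout network information theory. They treated multiple access channels, using a random generator matrix. This paper proves a coding theorem for every acyclic discrete memoryless network with the generator matrix fixed in advance: it is the Reed–Muller matrix over a prime field. With dithering, shaping, and symbol-by-symbol maps, these codes meet the rate conditions of independent random binning and of compute–forward within one scheme, with vanishing block error. In particular, binary Reed–Muller codes achieve the capacity region of every multiple access channel and the Han–Kobayashi, Marton, and Berger–Tung inner bounds. The proof rests on an exact single-letter formula for the joint entropy of the Reed–Muller syndromes of correlated sequences.

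## I. Introduction

Achievability proofs for networks use two kinds of codes. Independent random codebooks give the classical inner bounds [2]. Codebooks with a common linear structure give higher rates when a receiver benefits from a sum of codewords [3]–[8]. Sen and Kim [1] proposed that the second kind could also do the work of the first. They proved this for multiple access channels (MACs) by combining shaping with channel transformation. They left open the extension to general networks, and whether channel transformation alone is enough. Their codes also remain random, since the common generator matrix has independent entries.

Reed–Muller (RM) codes are a natural deterministic candidate, because all RM codes of one length are generated by rows of one matrix. They achieve capacity on erasure channels [9] and on binary symmetric-output channels [10]–[12], and nonbinary versions appear in [13], [14]. For several users, the closest work is by Abdelhadi, Sandon, Abbe, and Urbanke [15], who determined the rates of two binary RM codes under correlated additive noise. Networks also need a covering property in total variation, which Pathegama and Barg [16] obtained for RM codes at rates short of the optimum. Polar codes have been adapted to many networks (see, e.g., [17]), with codes designed for the channel at hand.

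This paper shows that RM codes can serve as both kinds of codes in any acyclic network (Theorem 2). The codes depend only on the rates and alphabets. We first compute the joint entropy of any number of RM syndromes, for arbitrary correlation, side information, and rates. From this we obtain sharp conditions for recovering linear combinations and for shaping. We then show that a fixed quadratic symbol map makes selected codes behave as if they had been drawn independently.

Several ideas come from earlier work. The variance argument for nested symmetric codes is due to Reeves and Pfister [10], [12], [13]. Voting over subspaces followed by list decoding is due to Abbe and Sandon [11]; see also [12]. Revealing a decodable combination and continuing appears for two users in [15]. Our count of light codewords adapts [20]. The passage from syndromes to codes follows Yassaee, Aref, and Gohari [18], in the network model of Lee and Chung [19].

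Section II defines the codes and Section III gives two examples. Section IV analyzes the syndromes. Section V proves the network theorem, Section VI treats Gaussian MACs, and Section VII discusses limitations.

Throughout, $q$ is a prime, $\mathbb F=\mathbb F_q$, and $\log$ is to base $q$. Alphabets are finite except in Section VI. We write $\chi(u)=e^{2\pi\sqrt{-1}\,u/q}$ and $\|f\|^2=\mathsf E|f|^2$. The weight $\mathrm{wt}(c)$ is the number of positions at which $c$ is nonzero.

## II. Nested Reed–Muller Codes

Let $n=q^m$ and index positions by $i\in\mathbb F^m$. The code $\mathrm{RM}(r,m)$ is spanned by the monomials with individual degrees below $q$ and total degree at most $r$. Listing all monomials by degree gives one matrix whose leading rows generate every $\mathrm{RM}(r,m)$. The rate $R(r,m)$ is the probability that a sum of $m$ independent uniform variables on $\{0,\dots,q-1\}$ is at most $r$. We use three standard facts (see [22] for the first two).

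- **(P1)** The code is invariant under affine bijections of $\mathbb F^m$. Its restriction to an affine subspace of dimension $m'$ is $\mathrm{RM}(r,m')$.
- **(P2)** Its dual is $\mathrm{RM}(m(q-1)-r-1,m)$. Its minimum distance is at least $q^{m-r/(q-1)}$.
- **(P3)** By the central limit theorem, changing $r$ and $m$ by $o(\sqrt m)$ changes the rate by $o(1)$.

For $\rho\in(0,1)$, the *syndrome of rate $\rho$* of $w^n\in\mathbb F^n$ lists its inner products with the monomials of degree at most $r$, where $R(r,m)\to\rho$. Our results hold along any such sequence of pairs $(r,m)$ with $m\to\infty$. We call $r$ the *check order*, and the order of the dual the *code order*.

For $\rho\le\sigma$, the syndrome of rate $\sigma$ splits as $(D,M)$, where $D$ is the syndrome of rate $\rho$. In a *nested RM code*, $D$ is a dither known to everyone and $M$ is a message of rate $\sigma-\rho$. The sequences with syndrome $(D,M)$ form a coset of a coarse RM code, inside the coset of a finer RM code specified by $D$. *Shaping* is the encoder's choice of one such sequence. These codes are homologous in the sense of [1], with the shaping rows placed before the message rows.

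The following bound is proved in the Appendix. Put $\ell=\lceil\sqr t m\,(\ln m)^{2/3}\rceil$, where the first factor is $m^{1/2}$.

**Lemma 1.** *If $\limsup R(r,m)<1$, then for fixed $k$ and $\theta<1$,*
$$\sum_{c\in \mathrm{RM}(r,m)^k:\ 0<\mathrm{wt}(c)\le nq^{-\ell}}\theta^{\mathrm{wt}(c)}\to0 .$$

## III. Motivating Examples

Both examples have $q=2$.

**Example 1 (Binary erasure MAC).** Let $Y=X_1+X_2$ over the reals, and let the senders use dithered RM codes of rates $R_1,R_2$. The smaller code lies in the larger one. Adding one of its words to both inputs goes unnoticed if the word is supported on the positions where $Y=1$, which are about half of all positions. This forces $\min(R_1,R_2)\le1/2$, a constraint absent from the capacity region. Proposition 2 identifies all constraints of this kind, and Section IV-D removes them.

**Example 2 (Binary dirty MAC [5]).** Let $Y=X_1\oplus X_2\oplus N_1\oplus N_2$. Sender $j$ knows the uniform sequence $N_j^n$ and is limited to relative weight $\delta<1/2$. It finds $W_j^n$ near $N_j^n$ with a prescribed syndrome and sends $W_j^n\oplus N_j^n$. The syndrome of $Y^n$ then gives $M_1\oplus M_2$. Here the shared matrix is what makes the scheme work. Reaching the rate $H(\delta)$ requires optimal shaping, which Proposition 3 supplies.

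## IV. Achievable Rates of Reed–Muller Syndromes

Let $(W,Y)\sim p(w,y)$ with $W=(W_1,\dots,W_k)\in\mathbb F^k$, and let $\omega_i=(W(i),Y(i))$ be i.i.d. copies. Let $S$ collect the syndromes of $W_1^n,\dots,W_k^n$ of rates $\rho_1,\dots,\rho_k\in(0,1)$.

For a subspace $A\subseteq\mathbb F^k$, write $W_A=(a\cdot W)_{a\in A}$. With $K_\tau$ the span of the unit vectors $e_j$ having $\rho_j>\tau$, define
$$\rho(A)=\int_0^1\dim(A\cap K_\tau)\,d\tau,\qquad \Phi(A)=H(W_A|Y)-\rho(A).$$
For example, $\rho(\mathbb F^k)=\sum_j\rho_j$, and $\rho(\langle a\rangle)=\min\{\rho_j:a_j\ne0\}$. Entropy is submodular and $\dim(A\cap K_\tau)$ is supermodular, so
$$\Phi(A+B)+\Phi(A\cap B)\le\Phi(A)+\Phi(B).\tag{1}$$
Hence $\Phi$ has a smallest and a largest minimizer.

Let $\mathcal H=\bigoplus_j\mathrm{RM}(r_j,m)\subseteq(\mathbb F^k)^n$ be the space of checks, and let $\mathcal C=\mathcal H^\perp$. A word takes its values in $A$ exactly when all its monomial coefficients lie in $A$. Counting one monomial at a time gives
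$$\dim(\mathcal H\cap A^n)=n\rho(A)+o(n).\tag{2}$$

Let $Z^n$ be uniform on $\mathcal C$ and independent of $\omega$, and put $O_i=(Z(i)+W(i),Y(i))$. Given $\omega$, the word $Z^n+W^n$ is uniform on the coset specified by $S$. Therefore
$$H(S|Y^n)=H(Z^n+W^n|Y^n)-\dim\mathcal C,\qquad H(W_B^n|S,Y^n)=H(Z_B^n|O^n).\tag{3}$$

Write $O_{\sim0}=(O_i)_{i\neq0}$. For $a\in\mathbb F^k$, put $f=\mathsf E[\chi(a\cdot Z(0))\,|\,O_{\sim0}]$ and $g=\chi(-a\cdot Z(0))f$. Bayes' rule, applied to the candidates $Z^n+c$, gives
$$g=\frac{\sum_{c\in\mathcal C}\chi(a\cdot c(0))\prod_{i\ne0}p(W(i)-c(i),Y(i))}{\sum_{c\in\mathcal C}\prod_{i\ne0}p(W(i)-c(i),Y(i))}.\tag{4}$$
Thus $g$ depends only on the independent variables $\omega_{\sim0}$. We set $\mu_a=\|f\|^2=\|g\|^2=\mathsf Eg$.

Every function of $\omega_{\sim0}$ has an orthogonal Efron–Stein decomposition $g=\sum_Tg^T$ over sets $T$ of nonzero positions [21, Ch. 8]. Let $g^{\le d}$ be the sum over $|T|\le d$. If $V$ is a uniformly random linear subspace of $\mathbb F^m$ of codimension $t$, and $T\neq\emptyset$, then
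$$\mathsf P(T\subseteq V)\le q^{-t\,\mathrm{rank}\,T}\le|T|^{-t}.\tag{5}$$
Suppose that each $u_V$ depends only on $\omega_{V\setminus0}$. Then $u_V^T=0$ unless $T\subseteq V$, so Cauchy–Schwarz gives $\|\mathsf E_Vu_V^T\|^2\le\mathsf P(T\subseteq V)\,\mathsf E_V\|u_V^T\|^2$. Summing over $T$, for $d\geq1$,
$$\|\mathsf E_Vu_V\|^2\le\mathsf E_V\|u_V^{\le d}\|^2+d^{-t}\,\mathsf E_V\|u_V\|^2.\tag{6}$$

### A. Entropy

**Proposition 1.** *We have*
$$\frac1nH(S|Y^n)\to\sum_j\rho_j+\min_A\Phi(A).$$
*Moreover, $\mu_a\to0$ whenever $a$ lies in no minimizer of $\Phi$.*

*Proof.* The sequence $W_A^n$ determines the checks in $\mathcal H\cap A^n$. Hence
$$H(S|Y^n)\le nH(W_A|Y)+\dim\mathcal H-\dim(\mathcal H\cap A^n),\tag{7}$$
and (2) gives the upper bound.

For the lower bound, hold the code orders fixed and let $m$ vary. For a hyperplane $V\ni0$, define $f_V$ and $g_V$ from $O_{V\setminus0}$ alone. By (P1), they are copies of $f$ and $g$ in dimension $m-1$. Since $f_V$ is a conditional expectation of $f$, and $g_V$ depends only on $\omega_V$,
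$$\mu_a(m)-\mu_a(m-1)=\|g-g_V\|^2\ge\sum_{T\not\subseteq V}\|g^T\|^2.$$
The variance of $g$ is $\mu_a-\mu_a^2$. Averaging over $V$ with (5) therefore gives
$$\mu_a(m)-\mu_a(m-1)\ge\tfrac12\mu_a(m)(1-\mu_a(m)).\tag{8}$$

Let $\mu_{A,a}$ be the value of $\mu_a$ when $Y$ is replaced by $(Y,W_A)$. The corresponding observation is equivalent to $O_i^A=(O_i,Z_A(i))$. There are finitely many pairs $(A,a)$, and (8) telescopes for each. Hence at some $m'\in(m,m+m^{1/4}]$, every $\mu_{A,a}$ is within $o(1)$ of $0$ or $1$. By (P3), the limiting rates are unchanged. We work in dimension $m'$ for now, still writing $n$ for the length.

Start from $A=0$, and repeatedly adjoin to $A$ all vectors $a$ with $\mu_{A,a}>1/2$. For such a vector, $a\cdot Z(0)$ can be estimated from $O^A_{\sim0}$ with error $o(1)$. Translation invariance and Fano's inequality give $H(a\cdot Z^n|O^n,Z_A^n)=o(n)$. The process stops within $k$ rounds. By the chain rule and (3), the final subspace $A$ satisfies
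$$H(W_A^n|S,Y^n)=o(n),\qquad\mu_{A,a}=o(1)\ \text{ for all }a\notin A.\tag{9}$$

The second statement says that the posterior of $Z(0)$ given $O^A_{\sim0}$ has vanishing Fourier coefficients outside $A$. In expected total variation, it is thus within $o(1)$ of its average over translations by $A^\perp$. Hence
$$H(Z(0)\,|\,O^A_{\sim0},Z_A(0))\ge k-\dim A-o(1).$$
Now apply the chain rule, first to $(Z+W)_A^n$ and then position by position. At position $i$, condition also on $O^A_{\sim i}$ and $\omega_i$. Since $H(Z_A^n)=n\dim A-\dim(\mathcal H\cap A^n)$, we get
$$H(Z^n+W^n|W_A^n,Y^n)\ge H(Z_A^n)+n(k-\dim A)-o(n)=n(k-\rho(A))-o(n).$$
By (3), with side information $(Y,W_A)$, this says $H(S|W_A^n,Y^n)\ge n(\sum_j\rho_j-\rho(A))-o(n)$. Together with (9),
$$H(S|Y^n)=I(S;W_A^n|Y^n)+H(S|W_A^n,Y^n)\ge n\Big(\sum_j\rho_j+\Phi(A)\Big)-o(n).$$

To return to dimension $m$, partition $\mathbb F^{m'}$ into parallel $m$-dimensional affine subspaces. By (P1), the long syndrome determines the short syndromes of these blocks. By (P3), it has only $o(q^{m'})$ further symbols. The blocks are i.i.d., so the normalized lower bound holds in dimension $m$ too.

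Finally, comparison with (7) shows that $A$ is a minimizer for large $m$. A vector $a$ in no minimizer was therefore not adjoined in the first round, and $\mu_a(m)\le\mu_a(m')=o(1)$. ∎

Apply Proposition 1 with side information $Y$ and with $(Y,W_B)$. In the latter case the minimum is attained at a subspace containing $B$. The chain rule then gives the exact equivocation of every linear function:
$$\frac1nH(W_B^n|S,Y^n)\to\min_{A\supseteq B}\Phi(A)-\min_A\Phi(A).\tag{10}$$

### B. Decoding

**Proposition 2.** *If $B$ lies in every minimizer of $\Phi$, then $W_B^n$ can be recovered from $(S,Y^n)$ with vanishing block error probability. If $B$ lies in no minimizer, it cannot.*

*Proof.* The converse follows from (10) and Fano's inequality. For the direct part, we may take $B$ to be the smallest minimizer, and $B\ne0$.

Let $\bar p$ be the pmf of $(W_B,Y)$, with $W_B$ expressed in a basis of $B$. We claim that
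$$\theta:=\max_{v\ne0}\sum_{w,y}\sqrt{\bar p(w,y)\,\bar p(w+v,y)}<1.\tag{11}$$
Otherwise $\bar p$ is invariant under some shift $v\ne0$. The hyperplane $A\subset B$ annihilating $v$ then has $H(W_B|W_A,Y)=1\ge\rho(B)-\rho(A)$. This makes $A$ a smaller minimizer.

*Symbol error.* Let $\epsilon(m)$ be the probability that $Z_B(0)$ is not the unique maximizer of its posterior given $O_{\sim0}$. It is at most twice the optimal error probability. As in (4), the error event depends only on $\omega_{\sim0}$.

Let $\mathcal E$ contain each position independently with probability $\eta$. On $\mathcal E$, replace $W$ by a uniform vector and $Y$ by an erasure symbol. For small fixed $\eta>0$, every minimizer for this new source also minimizes $\Phi$. Thus (3) and (10) give $H(Z_B^n|O_{\mathcal E^c},\mathcal E)=o(n)$.

Put $\bar O_i=(Z_B(i)+W_B(i),Y(i))$, using the original source. Since the $\omega_i$ are independent and conditioning reduces entropy,
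$$o(n)\ge I(Z_B^n;\bar O_{\mathcal E}\,|\,O_{\mathcal E^c},\mathcal E)\ge\eta n\,I(Z_B(0);\bar O_0\,|\,O_{\sim0}).$$
By (11), the channel from $Z_B(0)$ to $\bar O_0$ has distinct rows. Its mutual information therefore vanishes only at point masses. Compactness of the simplex gives $\epsilon(m)\to0$.

*Amplification.* Hold the code orders fixed. Estimate $Z_B(0)$ from $O_{V\setminus0}$ for every hyperplane $V\ni0$, and take a plurality vote. Let $u_V$ be the error indicator for $V$, with mean $\epsilon'=\epsilon(m-1)$. The vote fails only if $\mathsf E_Vu_V\ge1/2$, so $\epsilon(m)\le8\|\mathsf E_Vu_V\|^2$.

Let $\lambda$ be the least positive value of $p(w,y)$. Hypercontractivity [21, Thm. 10.21] states that $\|h\|_4\le(\sqrt3\lambda^{-1/4})^d\|h\|_2$ for functions $h$ of degree at most $d$. Hölder's inequality then gives
$$\|u_V^{\le d}\|^2\le b^d(\epsilon')^{3/2},\qquad b=3/\sqrt\lambda .$$
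Use (6) with $t=1$ and $d=\ln(1/\epsilon')/(4\ln b)$. For a constant $c_1$ and all small $\epsilon'$,
$$\epsilon(m)\le\frac{c_1\epsilon'}{\ln(1/\epsilon')},$$
where the right side is read as $0$ if $\epsilon'=0$.

Start this recursion at $m-L$, with $L=\lfloor m^{1/2}(\ln m)^{-1/4}\rfloor$. By (P3), the starting error is $o(1)$. After $j$ steps the error is at most $e^{-j}$, so the next step multiplies it by at most $c_1/j$. For large $m$, therefore,
$$\epsilon(m)\le c_1^{L-1}/(L-1)!\le q^{-2\ell}.$$

*Block error.* The decoder simulates $O^n$ from $(S,Y^n)$ and estimates every symbol of $W_B^n$. By Markov's inequality, with probability $1-o(1)$ it makes at most $nq^{-\ell}/2$ errors. Among the candidates consistent with $S$ and within this distance of the estimate, it maximizes $\prod_i\bar p(w(i),Y(i))$.

Given that the true sequence is on this list, an error requires a difference $c_B\ne0$, with $c\in\mathcal C$ and weight at most $nq^{-\ell}$, that does not decrease the likelihood. For each such difference, this has probability at most $\theta^{\mathrm{wt}(c_B)}$. Each component of $c_B$ lies in an RM code of limiting rate $1-\min_j\rho_j<1$. Lemma 1 completes the proof. ∎

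### C. Shaping

**Proposition 3.** *If $\Phi(A)>0$ for every $A\ne0$, then the law of $(S,Y^n)$ is within $o(1)$ in total variation of the law under which $S$ is uniform and independent of $Y^n$.*

*Proof.* We first bound the relative entropy between the two laws, and then pass to total variation.

*Decay of $\mu_a$.* Fix $a\ne0$. This time hold the **check** orders fixed, and write $\nu(m)=\mu_a$. Let $V$ have codimension $t$. By (P1), the words of $\mathcal C$ supported on $V$ form the corresponding code in dimension $m-t$. Let $g_V$ be the function (4) for this code, and let $\mathcal G_V=(O_{\sim0},Z(i):i\notin V)$. Bayes' rule gives
$$\mathsf E[\chi(a\cdot Z(0))\,|\,\mathcal G_V]=\chi(a\cdot Z(0))\,g_V.\tag{12}$$
Thus $f$ is a conditional expectation of the right side for every $V$, and hence of its average over $V$. It follows that $\nu(m)\le\nu(m-t)$ and, by (6),
$$\nu(m)\le\|\mathsf E_Vg_V\|^2\le\mathsf E_V\|g_V^{\le d}\|^2+d^{-t}.\tag{13}$$

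To control the low-degree term, put $h=\mathsf E[g\,|\,\omega_{V^c}]$. Both $h$ and $f$ are functions of $\mathcal G_V$, and $h$ is independent of $g_V$. So (12) yields
$$\|h\|^2=\mathsf E\big[h\bar f\chi(a\cdot Z(0))\big]=\mathsf E[h\,g_V\,\bar g]\le\|h\|\,\|g_V\|\,\|g\|.$$
Equivalently, $\sum_{T\cap V=\emptyset}\|g^T\|^2\le\nu(m-t)\nu(m)$. Take $d=q^t/2$. A set of at most $d$ nonzero positions avoids $V$ with probability at least $1/2$. Averaging over $V$ gives $\|g^{\le d}\|^2\le2\nu(m-t)^2$. Applying this in dimension $m-t$ turns (13) into
$$\nu(m)\le2\nu(m-2t)^2+\zeta,\qquad\zeta=(q^t/2)^{-t}.$$

Fix $t=\lceil m^{1/3}\rceil$ and iterate $\lceil\log_2m\rceil$ times, ending at $m$. The starting value is $o(1)$ by (P3) and Proposition 1. After $j$ steps, $4\nu\le\max(2^{-2^j},8\zeta)$. Hence $\mu_a\le q^{-\Omega(m^{2/3})}$.

By (3), the chain rule, and the bound of relative entropy by chi-square divergence, for large $m$,
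$$\dim\mathcal H-H(S|Y^n)\le n\big(k-H(Z(0)|O_{\sim0})\big)\le\frac n{\ln q}\sum_{a\ne0}\mu_a\le nq^{-2\ell}.\tag{14}$$

*Total variation.* Let $\mathcal E$ be a random set of density $\eta$ as before. On $\mathcal E$, now replace $W$ by $0$ and $Y$ by an erasure symbol. For small fixed $\eta$, this source still satisfies the hypothesis, and hence (14).

Let $\Lambda_{\mathcal E}$ be the density of its syndrome given $Y_{\mathcal E^c}$, relative to the uniform law. At the true syndrome, $\log\Lambda_{\mathcal E}$ has mean at most $nq^{-2\ell}$, and its negative part has mean at most $1$. Put $\kappa=nq^{-3\ell/2}$. By Markov's inequality, the truncation
$$\tilde\Lambda_{\mathcal E}=\Lambda_{\mathcal E}\mathbf 1\{\Lambda_{\mathcal E}\le q^\kappa\}$$
removes expected mass $o(1)$.

For every $\mathcal E$, the density $\Lambda$ of $S$ given $Y^n$ is the convolution of $\Lambda_{\mathcal E}$ with the conditional law of the contribution of the positions in $\mathcal E$. Define $\tilde\Lambda$ by using $\tilde\Lambda_{\mathcal E}$ in this convolution and averaging over $\mathcal E$. Then $0\le\tilde\Lambda\le\Lambda$, and $\tilde\Lambda$ has expected mass $1-o(1)$.

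Characters of the syndrome space are indexed by $c\in\mathcal H$. Let $F(c)$ and $F_{\mathcal E}(c)$ be the Fourier coefficients of $\tilde\Lambda$ and $\tilde\Lambda_{\mathcal E}$. With $\phi(a,y)=\mathsf E[\chi(a\cdot W)|Y=y]$,
$$F(c)=\mathsf E_{\mathcal E}\Big[F_{\mathcal E}(c)\prod_{i\in\mathcal E}\phi(c(i),Y(i))\Big].$$
The hypothesis implies $H(a\cdot W|Y)>0$ for $a\ne0$. Hence
$$\theta:=1-\eta+\eta\max_{a\ne0}\|\phi(a,Y)\|^2<1.$$
For fixed $\mathcal E$, the factor $F_{\mathcal E}(c)$ and the product depend on disjoint parts of $Y^n$. The triangle inequality in $L^2$, followed by Cauchy–Schwarz over $\mathcal E$, gives
$$\|F(c)\|^2\le\theta^{\mathrm{wt}(c)}u(c),\qquad u(c)=\mathsf E_{\mathcal E}\|F_{\mathcal E}(c)\|^2.$$
Here $u(c)\le1$, and Parseval's identity gives $\sum_cu(c)\le q^\kappa$. The nonzero words of weight at most $nq^{-\ell}$ contribute $o(1)$ by Lemma 1. The others contribute at most $q^\kappa\theta^{nq^{-\ell}}=o(1)$.

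Thus $\tilde\Lambda$ is within $o(1)$ of $F(0)$ in $L^2$. Since $0\le F(0)\le1$ and $\mathsf EF(0)\to1$, we conclude that $\Lambda-1\to0$ in $L^1$. ∎

**Remark 1.** The bound (7) and the count (2) hold for any chain of nested linear codes. So no homologous family can recover all of $W^n$ from $(S,Y^n)$ unless $\mathbb F^k$ minimizes $\Phi$. Likewise, none has uniform syndromes unless $0$ does. Up to boundary points, RM codes are optimal among homologous codes for both tasks, for all sources at once.

### D. Channel Transformation

The conditions above involve all subspaces, whereas random binning involves only subsets of variables. We now remove the extra conditions for any variables we choose.

Alongside the *linear* variables $W_j$, consider *free* variables $U_j$, with arbitrary finite alphabets and real rates $\rho_j$. The two kinds use disjoint indices. For large $s$, embed each free alphabet in $\mathbb F_{q^s}\setminus0$. The *lift* $\tilde U_j$ is a uniformly chosen solution in $\mathbb F_{q^{2s}}$ of
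$$\tilde U_j^{\,q^s+1}=U_j.$$
There are $q^s+1$ solutions, and the choices are made independently. The syndrome of $U_j^n$ is defined to consist of the syndromes of the $2s$ coordinates of its lift, each of rate
$$\frac{\rho_j+\log(q^s+1)}{2s}\in(0,1).$$
The extra length will be part of a dither and costs no communication rate.

A *selection* $\alpha=(J,A)$ consists of a set of free variables and a subspace of linear forms in $W$. Selections are ordered by inclusion. Put
$$V_\alpha=(U_J,W_A),\qquad\rho(\alpha)=\sum_{j\in J}\rho_j+\rho(A).$$

**Theorem 1.** *Let $S$ collect the syndromes of all the free and linear variables.*

*(a) If $H(V_\beta|V_\alpha,Y)<\rho(\beta)-\rho(\alpha)$ for every selection $\alpha\subsetneq\beta$, then $V_\beta^n$ and its lifts can be recovered from $(S,Y^n)$ with vanishing block error probability.*

*(b) If $\rho(\alpha)<H(V_\alpha|Y)$ for every nonzero selection $\alpha$, then $S$ is asymptotically uniform and independent of $Y^n$ in total variation.*

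*Proof.* Form $\Phi$ from $W$ and the coordinates of the lifts. Let $\Gamma=\{z\in\mathbb F_{q^{2s}}:z^{q^s+1}=1\}$. Multiplying any one lift by an element of $\Gamma$ preserves the joint law and each $K_\tau$, and so preserves $\Phi$. The smallest and largest minimizers, being unique, are invariant under these maps. (This is the usual invariance argument for Harder–Narasimhan filtrations.)

Identify the linear forms on one lift with $\mathbb F_{q^{2s}}$ through the trace. Suppose an invariant subspace contains a vector with a nonzero component in that block. Subtracting its image under some $z\in\Gamma\setminus1$ gives a nonzero vector inside the block. The $\mathbb F$-span of $\Gamma$ is a subfield with more than $q^s$ elements, so it is the whole field. The subspace therefore contains the whole block.

Every invariant subspace thus corresponds to a selection. On selections the terms $\log(q^s+1)$ cancel, leaving $\Phi(\alpha)=H(V_\alpha|Y)-\rho(\alpha)$.

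In (a), let $\alpha_0$ be the smallest minimizer. If $\beta\not\subseteq\alpha_0$, the hypothesis gives $\Phi(\beta)<\Phi(\alpha_0\cap\beta)$. Then (1) gives $\Phi(\alpha_0+\beta)<\Phi(\alpha_0)$, a contradiction. So Proposition 2 applies. In (b), the largest minimizer must be $0$, and Proposition 3 applies. ∎

With only free variables, these are the rate conditions of the two lemmas on independent random binning in [18].

**Remark 2.** Variables that are linear over an extension field $\mathbb K$ of $\mathbb F$ are also covered. Multiply them all by one public i.i.d. sequence, uniform on $\mathbb K\setminus0$, and split each rate equally among the coordinates over $\mathbb F$. Then $\Phi$ is invariant under scalars. Only $\mathbb K$-subspaces need to be checked, and their conditional entropies are unchanged.

## V. Extension to Networks

### A. Acyclic Networks

Nodes $v=1,\dots,N$ act in order. Node $v$ observes $Y_v^n$ through a memoryless channel $p(y_v|x^{v-1},y^{v-1})$ and then produces $X_v^n$. The observations may include sources, states, and a time-sharing variable $Q$.

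A *scheme* assigns to each node:

- a set $o_v$ of free and linear variables that it owns;
- a selection $\beta_v$, among the variables of earlier nodes, that it decodes;
- a test channel $p(x_v,v_{o_v}|y_v,v_{\beta_v})$.

These data define a single-letter joint law. Each variable has rates $\rho_j\le\sigma_j$, which lie in $(0,1)$ if the variable is linear. Its owner holds an independent uniform message $M_j$ of rate $R_j=\sigma_j-\rho_j$, possibly zero. Define $\sigma(\alpha)$ in the same way as $\rho(\alpha)$.

**Theorem 2.** *Suppose that, at every node $v$,*
$$H(V_{\beta_v}|V_\alpha,Y_v)<\rho(\beta_v)-\rho(\alpha)\qquad\text{for all }\alpha\subsetneq\beta_v,\tag{15}$$
$$\sigma(\alpha)<H(V_\alpha|Y_v,V_{\beta_v})\qquad\text{for all }0\ne\alpha\subseteq o_v.\tag{16}$$
*Then nested RM codes with independent uniform dithers achieve the following.*

1. *The joint law of all inputs, observations, and auxiliary sequences is within $o(1)$ in total variation of the i.i.d. law.*
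2. *With probability $1-o(1)$, every node $v$ recovers $V_{\beta_v}^n$ and the message of every variable contained in $\beta_v$.*

*Proof.* In an ideal experiment, generate all variables and lifts i.i.d., and define $(D_j,M_j)$ as the syndrome of rate $\sigma_j$. Let $S_v$ collect these syndromes for node $v$.

In the actual code, the $S_v$ are independent and uniform. Node $v$ estimates $V_{\beta_v}^n$ and its lifts from $Y_v^n$ and the earlier dithers, using the decoder of Theorem 1(a). It reads off the messages as syndromes. It then samples $X_v^n$ and its own sequences from their ideal conditional law given $(Y_v^n,V_{\beta_v}^n,S_v)$, with the estimate substituted. On conditioning events of probability zero, it acts arbitrarily.

Couple the two experiments one node at a time, and suppose they agree before node $v$. The same channel generates $Y_v^n$ in both. By (15) and Theorem 1(a), decoding fails with probability $o(1)$ in the ideal experiment.

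In that experiment, the variables of node $v$ depend on the past only through $(Y_v^n,V_{\beta_v}^n)$. By (16) and Theorem 1(b), $S_v$ is within $o(1)$ of being uniform and independent of the entire past. In the actual code this holds exactly, since earlier nodes do not use $S_v$. The two syndromes can therefore be coupled with failure probability $o(1)$. The remaining sampling step is identical in both experiments. Summing the failure probabilities over the $N$ nodes proves both claims. ∎

By averaging, the dithers and the encoders' randomness can be fixed while keeping any finite set of error, excess-cost, and excess-distortion probabilities vanishing.

### B. Multiple Access Channels

**Corollary 1.** *Consider a MAC with any number of senders and receivers.*

*(a) Dithered binary RM codes with symbol-by-symbol maps achieve the capacity region for delivering all messages to all receivers. No shaping is needed.*

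*(b) Let $X_j=\varphi_j(W_j)$ for independent $W_j\in\mathbb F$. Let $0<R_j<H(W_j)$, and put $\rho_j=H(W_j)-R_j$. With nested RM codes, every receiver $v$ can recover $W_{B_v}^n$, provided that*
$$H(W_{B_v}|W_A,Y_v)<\rho(B_v)-\rho(A)\quad\text{for all }v\text{ and all }A\subsetneq B_v.\tag{17}$$

*Proof.* For (a), let $\tilde U_j$ be independent and uniform on $\mathbb F_{q^{2s}}$, and put $X_j=\varphi_j(\tilde U_j^{\,q^s+1},Q)$. The atoms of $\tilde U_j^{\,q^s+1}$ have mass at most $2q^{-s}$, so any $p(x_j|Q)$ can be approximated.

Sender $j$ uses a uniformly dithered RM code of rate $R_j/2s$ in each coordinate. Then $\tilde U_j^n$ is exactly uniform, and the dither specifies its syndrome. The law is $\Gamma$-invariant in each block. By the proof of Theorem 1(a), decoding succeeds if, for all nonempty $J$,
$$H(\tilde U_J|\tilde U_{J^c},Y_v,Q)<\sum_{j\in J}(2s-R_j).$$
This is the condition $\sum_{j\in J}R_j<I(X_J;Y_v|X_{J^c},Q)$.

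For (b), apply Theorem 2 with $\sigma_j$ just below $H(W_j)$. ∎

The $2s$ copies in (a) form one coset code over $\mathbb F_{q^{2s}}$ with the RM generator matrix. So channel transformation alone achieves capacity, which answers the question in [1, Remark 2].

For $B_v=\langle a\rangle$, condition (17) is the compute–forward bound of [7]: $R_j<H(W_j)-H(a\cdot W|Y_v)$ whenever $a_j\ne0$. It also contains the simultaneous decoding bound of [8]. That bound asks, for each $A\subsetneq B_v$, for a complement $A'$ of $A$ in $B_v$ such that
$$\sum_{j\in J}\rho_j>H(W_{B_v}|W_A,Y_v)$$
for every information set $J$ of $A'$. By the greedy algorithm, the least such sum is $\rho(A')$. Supermodularity gives $\rho(A')\le\rho(B_v)-\rho(A)$.

### C. Other Networks

**Corollary 2.** *Binary RM codes achieve the Gelfand–Pinsker, Han–Kobayashi, Marton, Berger–Tung, and Körner–Marton rates.*

*Proof.* The first four use Theorem 2 with free variables; see [2] for the bounds.

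*Gelfand–Pinsker.* The encoder observes the state $Y_1$ and owns $U$. The conditions are $\sigma<H(U|Y_1)$ and $\rho>H(U|Y_2)$, which give $R<I(U;Y_2)-I(U;Y_1)$.

*Han–Kobayashi.* Each sender owns a common and a private variable, all four independent given $Q$. Take $\sigma_j$ just below $H(U_j|Q)$. Each receiver decodes its own two variables and the other common one. Then (15) gives the two three-sender MAC regions that define the bound.

*Marton.* The sender owns $U_0$, $(U_0,U_1)$, and $(U_0,U_2)$, and receiver $j$ decodes $U_0$ and $(U_0,U_j)$. Pad $U_0$ with independent noise so that $H(U_0)>R_0$. Take $\sigma_0$ just below $H(U_0)$, and $\rho_j=H(U_j|U_0)-\tilde R_j$ for $j=1,2$. Conditions (15) and (16) follow from
$$R_j<\tilde R_j<I(U_j;Y_j|U_0),\qquad R_0+\tilde R_j<I(U_0,U_j;Y_j),$$
$$\tilde R_1+\tilde R_2-R_1-R_2>I(U_1;U_2|U_0).$$
These are Marton's packing and covering conditions, and the usual rate splitting gives the bound.

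*Berger–Tung.* Encoder $j$ observes $Y_j$ and owns $(U_j,X_j)$. Here $X_j$ is an independent link symbol, whose entropy is just below the link rate, and the decoder observes all the $X_j$. Take $\rho_j=\sigma_j$ just below $H(U_j|Y_j)+H(X_j)$. Then (15) becomes $\sum_{j\in J}H(X_j)>I(U_J;Y_J|U_{J^c})$.

*Körner–Marton.* Send the syndromes of the two sources, and apply Theorem 1(a) to $W_1\oplus W_2$. ∎

## VI. Gaussian Multiple Access Channels

**Corollary 3.** *Dithered binary RM codes with symbol-by-symbol maps achieve the capacity region of the Gaussian MAC.*

*Proof.* Fix an interior rate tuple. By the discretization in [2, Sec. 3.4.1], the MAC inequalities remain strict for suitable finite input distributions, with powers below the limits, and a suitable finite output quantizer. Apply Corollary 1(a). Averaged over the dithers, the inputs are i.i.d., so the power constraints fail with probability $o(1)$. A sender transmits zero in that event. ∎

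## VII. Concluding Remarks

A random generator matrix is not needed for any scheme covered by Theorem 2. The RM matrix provides packing, covering, and linear structure together, and the symbol maps decide which codewords interact algebraically.

The result has three limitations. The encoders and decoders are not shown to be efficient. Good dithers are obtained by averaging, although all but a vanishing fraction work. Finally, the classical inner bounds are not tight in general [23], and Theorem 2 is an achievability theorem only. Matching its rates with efficient decoding of RM codes remains open.

## Appendix: Proof of Lemma 1

The rate assumption gives $r\le(q-1)m/2+O(\sqrt m)$. By (P2), nonzero words have weight at least $q^{m/3}$ for large $m$. Fix an integer $j\ge\ell$ with $w=nq^{-j}\ge q^{m/3}$, and put $t=j-2$.

Let $c\in\mathrm{RM}(r,m)$ have weight at most $w$. For a $t$-dimensional subspace $L$, define $c_L(i)=\sum_{v\in L}c(i+v)$. For uniform $L$ and any $i$, the set $(i+L)\setminus\{i\}$ meets the support of $c$ with probability at most $wq^t/n\le1/4$. So $c_L(i)=c(i)$ with probability at least $3/4$. By Hoeffding's inequality and a union bound over $i$, some $O(m)$ functions $c_L$ have majority value $c(i)$ at every position.

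Summing a reduced monomial over one variable gives zero unless its exponent is $q-1$. Hence $c_L$ is a polynomial of degree at most $r-(q-1)t$ on $\mathbb F^m/L$. This degree lies at least $(q-1)t/4$ below the mean $(q-1)(m-t)/2$. Hoeffding's inequality gives, for large $m$,
$$R(r-(q-1)t,\,m-t)\le e^{-t^2/(8m)}\le m^{-2}.$$
There are at most $q^{m^2}$ subspaces $L$. The logarithm of the number of words of weight at most $w$ is therefore at most
$$O(m)\big(m^2+q^{m-t}m^{-2}\big)=O(w/m).$$
The $k$-tuples with weight in $(w/q,w]$ thus contribute at most $q^{O(kw/m)}\theta^{w/q}\le\theta^{w/(2q)}$. There are at most $m$ values of $j$, each with $w\ge q^{m/3}$, so the total tends to zero. ∎
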